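\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bnd}{\partial}
\newcommand{\ddg}{\mathrm{DDG}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\feed}{\textsc{Feed}}
\newcommand{\release}{\textsc{Release}}
\newcommand{\activate}{\textsc{Activate}}

\title{Simpler and Faster Shortest Paths in Dense Distance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider single-source shortest paths in the dense distance graph of a
planar digraph divided into regions with few holes. Suppose that the regions
have $b_1,\ldots,b_g$ boundary vertices, of which $N$ are distinct.
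Gawrychowski and Karczmarz solved this problem in
$O\bigl(\sum_i b_i\bigl(\frac{\log^2 b_i}{\log^2\log b_i}
+\log^{\epsilon}b_i\log N\bigr)\bigr)$ time, using three layers of data
structures for Monge matrices.

We give a short proof of a stronger bound, $O(\sum_i b_i\log N)$.
The algorithm is deterministic, needs the same preprocessing time, and also
supports price functions and additional edges. It is built from copies of one
elementary data structure, implemented with binary search and balanced trees.
\end{abstract}

\section{Introduction}

With a Fibonacci heap \cite{FT}, Dijkstra's algorithm spends constant time per
edge and logarithmic time per vertex. On a dense graph nearly all of this time
goes into reading the edges, which can only be avoided if their lengths have
some structure. Distances in planar graphs have such structure.

Let a planar digraph $G$ be divided into edge-disjoint regions
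$G_1,\ldots,G_g$. Suppose that $G_i$ shares $b_i$ \emph{boundary} vertices with
other regions and that these lie on $O(1)$ faces of $G_i$. Replacing each region
by the complete digraph of distances between its boundary vertices gives the
\emph{dense distance graph}. Let $N$ be its number of vertices.
Fakcharoenphol and Rao \cite{FR} introduced this graph and ran Dijkstra's
algorithm on it in $O(\sum_i b_i\log b_i\log N)$ time, although it has
$\Theta(\sum_i b_i^2)$ edges. Their procedure underlies many planar graph
algorithms, including those for maximum flows \cite{BKMNW,LNSW} and distance
oracles \cite{KMNS,MS}.

For an $r$-division of an $n$-vertex graph, Mozes, Nussbaum and Weimann
\cite{MNW} obtained $O(\frac{n}{\sqrt r}\log^2 r)$ time, which is a gain when
the regions are small. Gawrychowski and Karczmarz \cite{GK} gave an improvement
for large regions too. Their main theorem allows the lengths to be reduced by a
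price function and a set $P$ of arbitrary edges to be added, both at query time.
For any fixed $\epsilon\in(0,1)$ it gives the running time
\begin{equation}\label{e:gk}
O\Bigl(\sum_i b_i\Bigl(\frac{\log^2 b_i}{\log^2\log b_i}
+\log^{\epsilon}b_i\,\log N\Bigr)+|P|\Bigr).
\end{equation}
The proof develops separate data structures for rectangular, block and
staircase Monge matrices. These rely on the SMAWK algorithm \cite{SMAWK}, van
Emde Boas trees \cite{vEB} and two range minimum structures from \cite{GMW}.
Recently, Najar and Zabokritskiy \cite{NZ} gave an $O(n\log n)$ algorithm for a
related task, finding a feasible price function in a planar digraph. In our
problem the price function is given.

In this paper we prove, in the setting of \cite{GK} and with the same
preprocessing time, the bound
\[
O\Bigl(\sum_i b_i\log N+|P|\Bigr).
\]
This implies \eqref{e:gk} for every $\epsilon$. The proof uses none of the tools
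just listed and no lemma of \cite{GK}. Apart from textbook data structures, we
cite only the reduction of Mozes and Wulff-Nilsen \cite{MWN} for distances
between two different faces. It is used in \cite{GK} for the same purpose, and
it is not needed if each region has its boundary on one face.

\paragraph{Overview of the Result}
The edges of a region form $O(1)$ staircase Monge matrices. When Dijkstra's
algorithm visits a vertex, the corresponding rows become active. We must then
make sure that the best entry of each column is relaxed in time.
Fakcharoenphol and Rao cut an $m\times m$ staircase into rectangles by repeated
halving. A row lies in up to $\log m$ rectangles and pays a logarithm in each.
Cutting into longer rectangles helps the rows, but puts each column in more
rectangles.

We let the rectangles share their work on the columns. The data structure for a
rectangle, called a \emph{router}, only decides which rows should be passed to
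which \emph{blocks} of columns. Each block has one router of its own, with
smaller blocks, which serves all the rectangles containing that block.
A new row improves the column minima on an interval. The router passes it at
once to the two blocks at the ends of that interval. At the blocks in between,
the row waits until Dijkstra's algorithm needs it or a better row replaces it.

The analysis consists of two observations. First, a block of a router needs a
waiting row at most once, because afterwards one of its columns can never be
improved again. There are $O(m)$ blocks in total. Second, a router on $2^h$
columns spends $O(h)$ time on a row and passes it to at most two blocks. If the
blocks have at most $2^{h/3}$ columns, the costs form a geometric series.

Several ingredients are known. Maintaining the interval on which each row is
best, together with the minimum of the row on that interval, is due to
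Fakcharoenphol and Rao \cite{FR}. Column blocks, and the observation that a
column with a final minimum confines later rows to $O(1)$ such blocks, appear in
\cite{GK}. Waiting rows are a form of lazy propagation in a segment tree.
Polynomially shrinking blocks are familiar from \cite{vEB} and from offline
searching in staircase matrices \cite{AK}. Our contribution is the router and
the way routers are shared.

\paragraph{Model of Computation}
Indices and pointers fit in a machine word. Lengths are real numbers that we
only add, subtract and compare. Logarithms are binary, and inside $O(\cdot)$
they are taken to be at least $1$.

\paragraph{Outline of the Paper}
Section~\ref{s:pre} defines the problem and recalls the basic tools.
Section~\ref{s:rect} describes a router, and Section~\ref{s:stair} covers a
staircase matrix with routers. Section~\ref{s:sssp} proves the main theorem, and
Section~\ref{s:impl} notes its consequences.

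\section{Preliminaries}\label{s:pre}

\subsection{Dense Distance Graphs}

A \emph{price function} $\phi$ on the vertices of a digraph turns the length
$\ell(x,y)$ of an edge into the \emph{reduced length}
$\ell(x,y)+\phi(x)-\phi(y)$. It is \emph{feasible} if no reduced length is
negative.

Let $G$ be a plane digraph with real lengths whose edges are partitioned into
connected regions $G_1,\ldots,G_g$. The set $\bnd G_i$ consists of the vertices
that $G_i$ shares with other regions. It lies on $O(1)$ faces of $G_i$, called
\emph{holes}. We write $n_i=|V(G_i)|$, $b_i=|\bnd G_i|$,
$\bnd G=\bigcup_i\bnd G_i$ and $N=|\bnd G|$. The complete digraph on $\bnd G_i$
whose lengths are the distances in $G_i$ is denoted by $\ddg(G_i)$, and
$\ddg(G)$ is the union of these digraphs.

As in \cite{GK}, each region is given together with $\ddg(G_i)$ and a feasible
price function, and distances in a region are made finite by giving every edge a
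very long reverse edge. This input may be preprocessed. A \emph{query}
specifies a set $P$ of weighted edges on $\bnd G$, a feasible price function
$\phi$ for $\ddg(G)\cup P$, and a source $s\in\bnd G$. It asks for the distances
from $s$ in $\ddg(G)\cup P$ under the reduced lengths.

\subsection{Staircase Monge Matrices}

Rows and columns are numbered from $0$, and intervals are sets of consecutive
integers. A \emph{staircase matrix} $W$ of \emph{size} $m$ has at most $m$ rows
and at most $m$ columns, and its row $u$ is defined on the columns $[0,p(u))$,
where $p$ is non-increasing. Rectangular matrices are a special case. The matrix
is \emph{Monge} if
\begin{equation}\label{e:monge}
W[u,c]-W[u',c]\;\le\;W[u,c']-W[u',c']\qquad\text{for } u<u',\ c<c',
\end{equation}
whenever the four entries are defined. Adding a constant to a row or to a column
preserves \eqref{e:monge}. We assume that an entry can be read in constant time.
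A \emph{dyadic interval of height $h$} is an interval $[a2^h,(a+1)2^h)$ with $a$
an integer.

\subsection{Data-Structural Prerequisites}

A Fibonacci heap \cite{FT} with $q$ elements extracts the minimum in $O(\log q)$
amortized time. It inserts an element or decreases a key in $O(1)$ amortized
time.

We also need minima of subrows. The following is the envelope tree of Kaplan et
al.\ \cite{KMNS} with fractional cascading \cite{CG}. We include a proof, because
we need the query time to depend on the length of the subrow.

\begin{lemma}\label{l:subrow}
A staircase Monge matrix $W$ of size $m$ can be preprocessed in $O(m\log m)$ time
so that, given a row $u$ and a non-empty interval $K\subseteq[0,p(u))$, a column
$c\in K$ minimizing $W[u,c]$ can be found in $O(\log|K|)$ time.
\end{lemma}

\begin{proof}
Add undefined columns until the number of columns is a power of two. Let $I$ be
a dyadic interval of columns with left half $I_0$ and right half $I_1$. Say that
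a row \emph{goes left} if it is defined on all of $I$ and attains its minimum
over $I$ in $I_0$. If $u'$ goes left, with its minimum at $c\in I_0$, then so
does every $u<u'$. Indeed, for each $c'\in I_1$, \eqref{e:monge} gives
$W[u,c]-W[u,c']\le W[u',c]-W[u',c']\le0$. Hence the rows that go left are those
smaller than some threshold $\theta_I$.

For each dyadic $I$ we store a sorted array that partitions the rows into at
most $|I|$ ranges. Each range stores a column at which all its rows that are
defined on all of $I$ attain their minimum over $I$. If $|I|=1$, one range
suffices. Otherwise, we find $\theta_I$ by binary search, testing a row by
looking it up in the arrays of $I_0$ and $I_1$. We cut the rows at $\theta_I$
and at all the cut points of these two arrays, making at most $|I|-1$ cuts. Each
new range keeps pointers to the ranges of $I_0$ and $I_1$ that contain it. It
copies the column of the former if its rows go left, and of the latter otherwise.
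An interval of height $h$ costs $O(2^h+h\log m)$ time and there are $O(m/2^h)$
of them, so the total is $O(m\log m)$.

For a query, let $h=\lceil\log|K|\rceil$. The interval $K$ meets at most two
dyadic intervals of height $h$. We look up $u$ in their arrays and follow the
pointers down to the $O(h+1)$ maximal dyadic subintervals of $K$. The best of the
columns stored there is the answer. This takes $O(h+1)$ time.
\end{proof}

\section{Routing the Rows of a Rectangular Monge Matrix}\label{s:rect}

Fix a staircase Monge matrix $W$, preprocessed by Lemma~\ref{l:subrow}. Before a
row $u$ is first used, it receives a real \emph{offset} $d(u)$, and we put
$M[u,c]=d(u)+W[u,c]$. The matrix $M$ is Monge and its subrow minima lie in the
same columns as those of $W$. In this section and the next, entries are entries
of $M$.

A \emph{router} is responsible for an interval $J$ of columns, divided into
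intervals of equal length called \emph{blocks}. It is fed, one at a time,
distinct rows defined on all of $J$. It may \emph{pass} a row to one of its
blocks. For now, passing is just the output of the router.

\subsection{The Components}

\paragraph{The Owners}
The \emph{owner} of a column $c\in J$ is the row that minimizes $M[u,c]$ among
the rows $u$ fed so far. Ties go to the row that was fed first. Thus a new row
takes over exactly the columns in which it is strictly smaller than all earlier
rows. The next lemma is from \cite{FR}.

\begin{lemma}\label{l:owner}
The columns taken over by a new row form a possibly empty interval $K$, which
can be found in $O(\log|J|)$ amortized time.
\end{lemma}

\begin{proof}
The owners are non-decreasing from left to right. Otherwise there are $c<c'$ and
$u<u'$ such that $u'$ owns $c$ and $u$ owns $c'$. Then
$0\le M[u,c]-M[u',c]\le M[u,c']-M[u',c']\le0$. So the two rows tie in both
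columns, and the one fed later can own neither, a contradiction.

Hence every row owns an interval. We keep the non-empty ones, at most $|J|$, in
a balanced search tree. The first row takes all of $J$. For a later row $u$, we
find the point that separates the columns with owners smaller than $u$ from
those with larger owners. Since the owners remain sorted, $u$ takes a suffix of
the former and a prefix of the latter. We scan the intervals outwards from this
point, in both directions, and delete each interval whose far end is taken by
$u$. At the first interval whose far end is not taken, we find the end of $K$ by
binary search, trim the interval and stop. Finally we insert $K$, if non-empty.
The deletions are charged to the insertions, and the rest takes $O(\log|J|)$
time.
\end{proof}

\paragraph{The Waiting Rows}
Each block has at most one \emph{waiting row}, and initially none. The
\emph{key} of the router is the smallest $M[u,c]$ such that $u$ waits at the
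block containing $c$, or $\infty$ if no row waits.

\subsection{Implementing the Operations}

There are two operations.
\begin{itemize}
\item $\feed(u)$. Find the interval $K$ taken over by $u$, and stop if it is
empty. Pass $u$ to the first and to the last block meeting $K$ (once, if they
coincide). Make $u$ the waiting row of all the blocks strictly between them,
discarding the rows that waited there.
\item $\release()$, allowed when the key is finite. Take a block $B$ at which the
key is attained and pass its waiting row to $B$. The block is left with no
waiting row, and we say that it has been \emph{released}.
\end{itemize}

\begin{lemma}\label{l:router}
A router can be initialized in constant time and supports both operations,
including the update of its key, in $O(\log|J|)$ amortized time. Moreover:
\begin{enumerate}[label=(\alph*)]
\item The owner of a column of a block $B$ has been passed to $B$ or is waiting
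at $B$.
\item $\feed$ does not increase the key.
\item Suppose that $B$ is released when the key is $t$, and that all rows fed
later have entries at least $t$ throughout $J$. Then $B$ is never released
again.
\end{enumerate}
\end{lemma}

\begin{proof}
We group the blocks that have a waiting row into \emph{runs} of consecutive
blocks sharing that row. When a run is created, we find the smallest entry of its
row within the run by Lemma~\ref{l:subrow}. The runs are kept from left to right
in a balanced search tree with subtree minima, so the key is stored at the root.
$\feed$ splits at most two runs, deletes the runs it covers and inserts at most
one more. $\release$ replaces one run by at most two. Each operation thus creates
$O(1)$ runs, and deletions are charged to creations. Together with
Lemma~\ref{l:owner}, this gives the time bound.

A row can take over a column of $B$ only when it is fed, and then it is passed to
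$B$ or starts waiting there. It stops waiting only when it is passed to $B$ or
replaced. The replacing row has $B\subseteq K$, so it takes over all of $B$ and
is smaller than the replaced row in every column of $B$. This proves (a) and (b).

In (c), the row passed by $\release$ has the entry $t$ in some column of $B$. No
later row takes over this column. So $B$ is never again contained in $K$, and it
never gets another waiting row.
\end{proof}

\section{Routing the Rows of a Staircase Monge Matrix}\label{s:stair}

Let $W$ have size $m$. We now connect routers into a structure that accepts
whole rows of $M$ and \emph{outputs} some of their entries. All blocks will be
dyadic intervals.

\subsection{The Components}

\paragraph{The Inner Routers}
Every dyadic interval of columns of height $h\ge1$ has one \emph{inner} router,
whose blocks have height $\lfloor h/3\rfloor$. From now on, when any router
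passes a row $u$ to a block $B$, the following happens immediately. If $B$ is a
single column $c$, the entry $M[u,c]$ is output. Otherwise, $u$ is fed to the
inner router of $B$.

\paragraph{The Outer Routers}
Let $h_0=0$ and $h_{j+1}=\lfloor 3h_j/2\rfloor+1$. For an integer $p\ge0$, let
$p_j$ be $p$ rounded down to a multiple of $2^{h_j}$. Then $p=p_0\ge p_1\ge\cdots$
and the sequence reaches $0$, so $[0,p)$ is the disjoint union of the intervals
\[
[p_{j+1},p_j),\qquad j=0,1,\ldots
\]
Such an interval is shorter than $2^{h_{j+1}}$, its ends are multiples of
$2^{h_j}$, and it is determined by $j$ and $p_j$. For every $j$ and every
non-empty interval of columns of this form we create one \emph{outer} router of
\emph{level} $j$, with blocks of height $h_j$. Routers are stored in arrays
indexed by their height or level and their position.

\subsection{Implementing the Operations}

The operation $\activate(u)$ is called at most once per row, when $d(u)$ becomes
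known. It splits $[0,p(u))$ as above and feeds $u$ to the outer routers of the
non-empty parts. The user may also call $\release$ on any router with a finite
key.

A row reaches each router at most once. Indeed, it starts in disjoint intervals,
a router passes it to each block at most once, and the heights of the blocks
decrease along the way.

\begin{lemma}\label{l:stair}
The structure has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The routers have $O(m)$ blocks in total, where a block is counted once for
each router it belongs to. The structure is initialized in $O(m\log m)$ time.
\item $\activate$ and $\release$ take $O(\log m)$ amortized time, including all
the passing that they cause.
\item Between operations, for every activated row $u$ and every $c<p(u)$, either
some router has key at most $M[u,c]$, or an entry of column $c$ that is at most
$M[u,c]$ has been output.
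\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inner routers of height $h$ have at most $m/2^{\lfloor h/3\rfloor}$
blocks together. There are at most $m/2^{h_j}$ outer routers of level $j$, and
each has fewer than $2^{h_{j+1}-h_j}\le2^{h_j/2+1}$ blocks. The total is at most
\[
\sum_{h\ge1}\frac{m}{2^{\lfloor h/3\rfloor}}+\sum_{j\ge0}\frac{2m}{2^{h_j/2}}=O(m).
\]
In particular there are $O(m)$ routers, so the initialization is dominated by
Lemma~\ref{l:subrow}.

(b) Consider passing a row to a block of height $h$. At depth $i$ of the
resulting recursion there are at most $2^i$ calls to $\feed$, on inner routers of
height between $1$ and $h/3^i$. By Lemma~\ref{l:router}, the amortized cost is
$O(1+h\sum_i(2/3)^i)=O(h+1)$. Hence $\release$ costs $O(\log m)$. Feeding an
outer router of level $j$ costs $O(h_{j+1})$ plus at most two passes to blocks of
height $h_j$, which is $O(h_j+1)$ in all. Only levels with $h_j\le\log m$ occur,
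and $h_j$ grows geometrically. So $\activate$ costs $O(\log m)$.

(c) Take the outer router that received $u$ and contains $c$. Let $B$ be its
block containing $c$, and let $u'$ own $c$ in this router, so that
$M[u',c]\le M[u,c]$. If $u'$ waits at $B$, the key of the router is at most
$M[u',c]$. Otherwise $u'$ has been passed to $B$, by Lemma~\ref{l:router}(a). If
$B=\{c\}$, then $M[u',c]$ has been output. If not, we repeat the argument with
$u'$ and the inner router of $B$, whose blocks are smaller.
\end{proof}

\section{Single-Source Shortest Paths in Dense Distance Graphs}\label{s:sssp}

\subsection{From Regions to Matrices}

We label the rows and columns of matrices with vertices, allowing repetitions.
An entry in a row labeled $x$ and a column labeled $y$ represents an edge
$x\to y$ of that length. The reduction below is standard. For two different
holes it uses the following result.

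\begin{theorem}[Mozes and Wulff-Nilsen {\cite[Section 4.4]{MWN}}]\label{t:mwn}
Consider a connected plane digraph on $n$ vertices in which every edge has a
reverse edge, given with a feasible price function. Let $X$ and $Y$ be sets of
vertices lying on two different faces. In $O((n+|X||Y|)\log n)$ time one can
compute two rectangular Monge matrices, with $O(|X|)$ rows labeled by $X$ and
$O(|Y|)$ columns labeled by $Y$, such that for all $x\in X$ and $y\in Y$ the
smallest entry labeled $(x,y)$ in the two matrices is the distance from $x$ to
$y$.
\end{theorem}

In \cite{MWN} the columns are listed in the opposite order, and the faces are
bounded by simple cycles. To arrange the latter, draw inside each face a cycle of
very long edges through new copies of the vertices of $X$ or $Y$, and join each
copy to its original by zero-length edges in both directions.

\begin{lemma}\label{l:region}
In $O((n_i+b_i^2)\log n_i)$ time one can compute $O(1)$ labeled staircase Monge
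matrices of size $O(b_i)$ such that, for all distinct $x,y\in\bnd G_i$, the
smallest entry labeled $(x,y)$ is the distance from $x$ to $y$ in $G_i$. There
are no other entries.
\end{lemma}

\begin{proof}
Assign each boundary vertex to one of its occurrences on one hole. Apply
Theorem~\ref{t:mwn} to each ordered pair of different holes.

Now let $x_0,\ldots,x_{k-1}$ be the vertices assigned to one hole, in cyclic
order, and let $\dist$ denote distance in $G_i$. Label the columns
$x_0,\ldots,x_{k-1}$ and the rows $x_{k-1},\ldots,x_0$. In the row labeled $x_a$,
put $\dist(x_a,x_c)$ in each column $c<a$. This is a staircase matrix. For
$c<c'<a'<a$, shortest paths $x_a\to x_{c'}$ and $x_{a'}\to x_c$ have endpoints
that alternate around a face, so they share a vertex. Exchanging their suffixes
at this vertex shows that
\[
\dist(x_a,x_c)+\dist(x_{a'},x_{c'})\le\dist(x_a,x_{c'})+\dist(x_{a'},x_c),
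\]
which is \eqref{e:monge}. A second matrix, built from the reversed cyclic order,
covers the remaining pairs on this hole.
\end{proof}

\subsection{The Algorithm}

The preprocessing applies Lemma~\ref{l:region} to every region. In a query, we
add $\phi(x)-\phi(y)$ to an entry labeled $(x,y)$ whenever we read it. The
resulting matrices $W$ are Monge, and they are non-negative because $\phi$ is
feasible. Together with $P$ they represent a digraph with the required
distances. From now on all lengths are reduced, and $\mu=O(\sum_i b_i)$ denotes
the sum of the sizes of the matrices.

Algorithm~\ref{a:main} is Dijkstra's algorithm with the routers added to its
Fibonacci heap $H$. The offset of a row is the distance $d(x)$ to its label $x$.
The heap is updated as follows. When an entry is output in a column whose label
$y$ is unvisited, we lower the key of $y$ to that entry, if the entry is smaller.
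After each $\feed$, we set the key of the router in $H$ to its new value. By
Lemma~\ref{l:router}(b) this is also a decrease. Both updates take constant
amortized time, so the bounds of Lemma~\ref{l:stair}(b) still hold.

\begin{algorithm}[ht]
\caption{Distances from $s$. Vertices that are never visited are unreachable.}
\label{a:main}
\begin{algorithmic}[1]
\State Build the structure of Lemma~\ref{l:stair} for every matrix $W$.
\State Insert $s$ into $H$ with key $0$, and all other vertices and all routers with key $\infty$.
\While{$H$ contains a finite key}
  \State Extract an element $z$ with the smallest key $t$.
  \If{$z$ is a vertex}
    \State Mark $z$ as visited and set $d(z):=t$.
    \State Relax the edges of $P$ leaving $z$.
    \State Call $\activate(u)$, with offset $t$, for every row $u$ labeled $z$.
  \Else
    \State Call $z.\release()$ and reinsert $z$ with its new key.
  \EndIf
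\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:correct}
Algorithm~\ref{a:main} visits exactly the vertices reachable from $s$ and
computes their distances from $s$.
\end{lemma}

\begin{proof}
Every finite key of a vertex is the length of a walk from $s$ to it. Between
iterations, for every edge $x\to y$ of length $\ell$ with $x$ visited and $y$
unvisited, the smallest key in $H$ is at most $d(x)+\ell$. For an edge of $P$
this holds because it was relaxed. For a matrix entry it is
Lemma~\ref{l:stair}(c).

The usual induction now applies. Let $z\ne s$ be visited with key $t$. A shortest
path from $s$ to $z$ has an edge $x\to y$, of some length $\ell$, that leaves the
set of previously visited vertices. Hence $t\le d(x)+\ell\le\dist(s,z)\le t$.
The loop ends, by Lemma~\ref{l:once} below, and at that point no edge leaves the
visited set.
\end{proof}

\begin{lemma}\label{l:once}
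Each block of each router is released at most once.
\end{lemma}

\begin{proof}
Consider an iteration that extracts the key $t$. A row activated in it has all
entries at least $t$, since $W$ is non-negative. A row passed by $\release$ has
entries at least $t$ on its block, by the definition of the key. In both cases
the row travels on only to subintervals. So every row fed to a router in this
iteration has entries at least $t$ on the whole interval of that router.

It follows that all new waiting entries and all output entries are at least $t$,
as are the values obtained from edges of $P$. Hence no key drops below $t$, and
the extracted keys never decrease. After a block is released at key $t$, all
later iterations therefore satisfy the assumption of Lemma~\ref{l:router}(c).
\end{proof}

We can now add up the costs. The initialization takes $O(N+\mu\log\mu)$ time.
There are at most $\mu$ activations and, by Lemmas~\ref{l:stair}(a)
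and~\ref{l:once}, $O(\mu)$ releases. Each costs $O(\log\mu)$ amortized time.
The heap has $O(N+\mu)$ elements, and there are $O(N+\mu)$ extractions. The edges
of $P$ cost $O(|P|)$. As $N\le\sum_i b_i$, the total is
$O(\beta\log\beta+|P|)$, where $\beta=\sum_i b_i$.

If $\beta\le N^2$, then $\log\beta=O(\log N)$. In the degenerate case
$\beta>N^2$, the preprocessing instead merges all the graphs $\ddg(G_i)$ into one
$N\times N$ table, in $O(\sum_i b_i^2)$ time. The ordinary Dijkstra's algorithm
then answers a query in $O(N^2+|P|)=O(\beta+|P|)$ time. We have proved the main
result.

\begin{theorem}\label{t:main}
After preprocessing in $O(\sum_i(n_i+b_i^2)\log n_i)$ time, the distances from a
source in $\ddg(G)\cup P$, for any edge set $P$ and any feasible price function
given with the query, can be computed deterministically in
$O(\sum_i b_i\log N+|P|)$ time.
\end{theorem}

\section{Implications}\label{s:impl}

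The bound of Theorem~\ref{t:main} is dominated by the terms
$\sum_i b_i\log^{\epsilon}b_i\log N$ and $|P|$ of \eqref{e:gk}, and the
preprocessing times agree. Thus the main theorem of \cite{GK} follows, along with
the applications derived from it there.

\paragraph{$r$-Divisions}
An $r$-division of an $n$-vertex graph has $O(n/r)$ regions, each with $O(r)$
vertices, $O(\sqrt r)$ boundary vertices and $O(1)$ holes.

\begin{corollary}
In the dense distance graph of an $r$-division, a query takes
$O(\frac{n}{\sqrt r}\log n+|P|)$ time.
\end{corollary}

When $r$ is polynomial in $n$ and $P$ is empty, this saves a factor of
$\log n/\log^2\log n$ over \eqref{e:gk}. The bound of \cite{MNW} remains better
when $\log^2r=o(\log n)$.

\paragraph{Maximum Flow}
On a separator with $C$ vertices, the algorithm of Borradaile et al.\
\cite{BKMNW} makes $O(C)$ queries to a single distance table of size $O(C)$, each
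with $O(C)$ additional edges and a new price function. These queries now take
$O(C^2\log C)$ time in total. Other steps of this and similar algorithms may then
become the bottleneck, and we do not analyze them here.

\begin{thebibliography}{99}

\bibitem{AK} A.~Aggarwal and M.~Klawe.
Applications of generalized matrix searching to geometric algorithms.
\emph{Discrete Applied Mathematics} 27, 1990.

\bibitem{SMAWK} A.~Aggarwal, M.~Klawe, S.~Moran, P.~Shor and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica} 2, 1987.

\bibitem{BKMNW} G.~Borradaile, P.~N. Klein, S.~Mozes, Y.~Nussbaum and C.~Wulff-Nilsen.
Multiple-source multiple-sink maximum flow in directed planar graphs in
near-linear time. FOCS 2011. arXiv:1105.2228.

\bibitem{CG} B.~Chazelle and L.~J. Guibas.
Fractional cascading: I. A data structuring technique.
\emph{Algorithmica} 1, 1986.

\bibitem{vEB} P.~van Emde Boas.
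Preserving order in a forest in less than logarithmic time and linear space.
\emph{Information Processing Letters} 6, 1977.

\bibitem{FR} J.~Fakcharoenphol and S.~Rao.
Planar graphs, negative weight edges, shortest paths, and near linear time.
\emph{Journal of Computer and System Sciences} 72, 2006.

\bibitem{FT} M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
\emph{Journal of the ACM} 34, 1987.

\bibitem{GK} P.~Gawrychowski and A.~Karczmarz.
Improved bounds for shortest paths in dense distance graphs.
arXiv:1602.07013, 2016. Also in ICALP 2018.

\bibitem{GMW} P.~Gawrychowski, S.~Mozes and O.~Weimann.
Submatrix maximum queries in Monge and partial Monge matrices are equivalent to
predecessor search. \emph{ACM Transactions on Algorithms} 16, 2020.

\bibitem{KMNS} H.~Kaplan, S.~Mozes, Y.~Nussbaum and M.~Sharir.
Submatrix maximum queries in Monge matrices and partial Monge matrices, and their
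applications. \emph{ACM Transactions on Algorithms} 13, 2017.

\bibitem{LNSW} J.~{\L}\k{a}cki, Y.~Nussbaum, P.~Sankowski and C.~Wulff-Nilsen.
Single source -- all sinks max flows in planar digraphs. FOCS 2012.

\bibitem{MNW} S.~Mozes, Y.~Nussbaum and O.~Weimann.
Faster shortest paths in dense distance graphs, with applications.
arXiv:1404.0977, 2014.

\bibitem{MS} S.~Mozes and C.~Sommer.
Exact distance oracles for planar graphs. SODA 2012.

\bibitem{MWN} S.~Mozes and C.~Wulff-Nilsen.
Shortest paths in planar graphs with real lengths in $O(n\log^2n/\log\log n)$
time. ESA 2010. arXiv:0911.4963.

\bibitem{NZ} A.~Najar and A.~L. Zabokritskiy (Yohananov).
Two disjoint shortest paths in planar digraphs. arXiv:2612.09589, 2026.

\end{thebibliography}

\end{document}
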